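\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\F{{\mathcal{F}}}
\def\0{{\mathbf{0}}}
\def\id{{\mathsf{id}}}
\newcommand{\TV}[1]{\left\|P_{X_{#1}}^+ - P_{X_{#1}}^-\right\|_{\mathsf{TV}}}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Broadcasting on Regular Grids: Impossibility in Two Dimensions and Possibility in Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the propagation of one bit from the origin of the directed grid $\N^d$. Every edge is a binary symmetric channel with crossover probability $\delta \in \big(0,\frac12\big)$, and every interior vertex applies the same Boolean processing function to the bits it receives. Makur, Mossel, and Polyanskiy conjectured that the bit is always lost when $d=2$, and that it can survive at low noise when $d \geq 3$. The two-dimensional (2D) statement was known for some functions, and for all functions when $\delta$ is sufficiently small or larger than about $0.105$. We prove it for all $16$ functions and all $\delta$, with arbitrary processing at the boundary, and show that the information decays exponentially with the depth. The proof needs no computer assistance. In three dimensions (3D), we prove that majority processing lets a single vertex at arbitrarily large depth recover the bit with error probability $O(\delta)$, provided that ties at the boundary are broken in a prescribed way within six arbitrarily thin sectors. Thus, with a common interior function and freely chosen boundary functions, broadcasting is possible if and only if $d \geq 3$. The 3D model in which every tie is broken by a fair coin remains open.
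\end{abstract}

\section{Introduction}

Broadcasting problems ask whether a bit placed at the source of a large noisy network can still be guessed far from the source. On a tree, this requires the layers to grow exponentially \cite{EKPS}. When vertices may combine several inputs, layers of logarithmic size suffice for suitably wired directed acyclic graphs (DAGs) \cite{MMPdag}. Makur, Mossel, and Polyanskiy \cite{MMP} asked what happens when the wiring is that of a regular grid. They conjectured that broadcasting is impossible in 2D for every noise level and every common processing function, and that it is possible at low noise in three or more dimensions.

In 2D, they settled the AND and XOR functions, reduced the rest of the problem to NAND and the implication function IMP, and gave numerical evidence for NAND. Bresler, Guo, and Polyanskiy \cite{BGP} then found a computer-assisted proof for all functions at sufficiently small noise. They also observed that noise above approximately $0.105$ is covered by percolation bounds. They left open both the intermediate noise levels and the question in higher dimensions.

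This paper makes two contributions. We prove the 2D conjecture in full, in a quantitative form that allows any processing at the boundary. We also prove that broadcasting is possible on the 3D grid with majority processing, for a suitable way of breaking ties at the boundary.

\subsection{Motivation}

The layers of a $d$-dimensional grid evolve like a $(d-1)$-dimensional probabilistic cellular automaton (PCA). Simple 1D PCA with positive noise are expected to forget their initial state, although very complicated ones need not \cite{Gacs01,Gray}. By contrast, Toom's 2D majority rule remembers it \cite{Toom}. This is the origin of the conjecture in \cite{MMP}.

Neither half of the analogy is a proof. In 2D, the decoder sees a whole growing layer, so we need convergence in total variation rather than local convergence. In 3D, Toom's theorem starts from infinitely many copies of the bit. The grid starts from one copy, and the correct values are soon surrounded by a boundary that has forgotten the source. Since Toom's rule erases finite islands of either value, its error correction can then work against the source bit. Our 3D result shows how to prevent this.

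\subsection{Outline}

Subsection \ref{sec:model} defines the model. Section \ref{sec:main} states the results and compares them with earlier work. Sections \ref{sec:nonlinear} and \ref{sec:affine} prove the 2D result for nonlinear and affine processing functions, respectively. Section \ref{sec:3d} proves the 3D result, and section \ref{sec:conclusion} lists open problems.

\subsection{Regular Grid Model}
\label{sec:model}

Let $\N = \{0,1,2,\dots\}$, and let $e_1,\dots,e_d$ be the standard basis vectors. The \emph{$d$-dimensional regular grid} is the DAG on $\N^d$ with edges $(v,v+e_i)$. The \emph{level} of $v$ is $|v| = v_1+\dots+v_d$. Each vertex holds a bit $X_v$, and $X_k$ denotes the vector of bits at level $k$. The source bit $X_0$ is uniform. Each edge is an independent binary symmetric channel (BSC) that flips its input with probability $\delta \in \big(0,\frac12\big)$.

A vertex with indegree $d$ is \emph{interior}, and all interior vertices apply one function $f:\{0,1\}^d \to \{0,1\}$ to the bits they receive. The other non-source vertices form the \emph{boundary}. Each of them applies a Boolean function of its own, which may be randomized independently of everything else. For $d=2$ we write $X_{k,j} = X_{(k-j,j)}$, so that:
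\[
X_{k,j} = f(X_{k-1,j-1} \oplus Z_{k,j,1},\, X_{k-1,j} \oplus Z_{k,j,2}), \qquad 1 \leq j \leq k-1,
\]
where the $Z$'s are the edge flips. The 2D model of \cite{MMP} is the case in which every boundary function is the identity.

Let $P_{X_k}^+$ and $P_{X_k}^-$ be the laws of $X_k$ given $X_0=1$ and $X_0=0$. The least probability of error in guessing $X_0$ from $X_k$ is $\frac12\big(1-\|P_{X_k}^+ - P_{X_k}^-\|_{\mathsf{TV}}\big)$. This total variation (TV) distance is non-increasing in $k$ by the data processing inequality. Broadcasting is \emph{impossible} if it tends to $0$, and \emph{possible} otherwise.

\section{Main Results and Discussion}
\label{sec:main}

\subsection{Impossibility Result for All 2D Regular Grids}

Our first result proves the 2D conjecture of \cite{MMP}, including its NAND case \cite[Conjecture 1]{MMP}.

\begin{theorem}[2D Regular Grid]
\label{thm:2d}
For every $\delta \in \big(0,\frac12\big)$, there are constants $C,c>0$ depending only on $\delta$ such that, for every $f:\{0,1\}^2\to\{0,1\}$ and every choice of boundary functions:
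\[
\forall k \in \N, \quad \TV{k} \leq C e^{-ck}.
\]
If $f$ is XOR or XNOR, then moreover:
\begin{equation}
\label{eq:xor}
\TV{k} \leq 4 e^{1/(2\delta)} (1-2\delta)^k .
\end{equation}
\end{theorem}

Exponential decay is the best possible. With identity boundary functions, $X_{k,0}$ is the source bit sent through $k$ BSCs, so the TV distance is at least $(1-2\delta)^k$. In particular, \eqref{eq:xor} has the exact exponent.

Theorem \ref{thm:2d} is proved in sections \ref{sec:nonlinear} and \ref{sec:affine}. For nonlinear $f$, we couple the two values of the source and follow two fronts, behind which the coupled grids agree. The fronts move inward from the two sides while the layer gains one vertex per level. We show that their speeds sum to at least $1+2\delta^2$, so they meet. The potential function that proves this reads only two bits behind each front, whereas the potentials sought in \cite{MMP,BGP} count patterns throughout the layer. This is why the verification can be done by hand for all $\delta$ at once.

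\subsection{Possibility Result for Majority 3D Regular Grid}

In the \emph{majority 3D regular grid}, every vertex outputs the majority of the bits it receives. Vertices on the three axes simply copy their input. A vertex with exactly one zero coordinate receives two bits, and needs a rule for breaking a tie when they differ. Coordinate indices in 3D are always read modulo $3$.

\begin{definition}[Sector Tie-Breaking]
\label{def:sector}
Let $\eta \in (0,1)$. A tie-breaking rule is an \emph{$\eta$-sector rule} if, at every vertex $v$ with $v_i, v_{i+1}>0$ and $v_{i+2}=0$, it breaks ties:
\begin{enumerate}
\item in favor of $1$ when $(1-\eta)v_i < v_{i+1} < v_i$,
\item in favor of $0$ when $(1-\eta)v_{i+1} < v_i < v_{i+1}$.
\end{enumerate}
At all other vertices, ties may be broken in any way, for example by fair coins.
\end{definition}

The definition constrains at most $\eta k+1$ vertices of each face at level $k$, and it does not refer to the source bit.

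\begin{theorem}[Majority 3D Regular Grid]
\label{thm:3d}
For every $\eta \in (0,1)$, there is a constant $C_\eta$ such that, for every $\delta \in \big(0,\frac12\big)$, the majority 3D regular grid with any $\eta$-sector rule satisfies:
\[
\forall n \in \N, \quad \P\big(X_{(n,n,n)} \neq X_0\big) \leq C_\eta \, \delta .
\]
In particular, broadcasting is possible when $\delta < 1/(2C_\eta)$.
\end{theorem}

Theorem \ref{thm:3d} is proved in section \ref{sec:3d}. When $X_0=1$, the three sectors that favor $1$ cut the rest of the boundary into three pieces. We allow these pieces to produce $0$'s freely, and show that the $0$'s from each piece stay near a cone. The three cones are disjoint and miss the diagonal, so the correct region is never surrounded. The other three sectors play the same role when $X_0=0$.

For $d>3$, the vertices with $v_4=\dots=v_d=0$ form a 3D grid that receives no input from other vertices. The two theorems therefore give the following dichotomy.

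\begin{corollary}[Critical Dimension]
Let $d \geq 2$. There exist an interior function, boundary functions, and a noise level $\delta>0$ for which broadcasting on the $d$-dimensional regular grid is possible if and only if $d \geq 3$. For $d\geq3$, majority with suitable tie-breaking at every vertex works for all sufficiently small $\delta$.
\end{corollary}

We stress one limitation. The specific 3D model proposed in \cite[Section II-D]{MMP} breaks \emph{every} tie by a fair coin. Theorem \ref{thm:3d} applies after fixing an arbitrarily small fraction of those coins, but it does not decide that model. More generally, our 3D boundary functions depend on the position of the vertex. Theorem \ref{thm:2d} shows that the same freedom is useless in 2D.

\subsection{Related Results in the Literature}

For arbitrary functions on the 2D grid, the bound of Evans and Schulman \cite{ES} gives impossibility when $\delta>0.1464\ldots$. The improvement to approximately $0.105$ noted in \cite{BGP} uses the comparison between information and percolation in \cite{PW}. The small-noise theorem of \cite{BGP} solves the linear programs of \cite{MMP} near $\delta=0$. Those programs build on the weight function with which Holroyd, Marcovici, and Martin \cite{HMM} proved ergodicity of the NAND automaton with noise on the vertices. With noise on the edges, the automaton corresponds to a bond percolation game, for which Bhasin, Karmakar, Podder, and Roy \cite{BKPR} obtained ergodicity when $\delta>0.10883$. Linear Gaussian analogs of the grid problem are studied in \cite{JM}.

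Following the boundary of a region of agreement is the method of decorrelated islands of Casse \cite{Casse}, developed further by Casse, Marcovici, and Poutrel \cite{CMP} for NAND with vertex noise. As $\delta\to0$, our correction \eqref{eq:H} reduces, up to an additive constant, to the modified boundary position of \cite{CMP}. The noise-dependent term in \eqref{eq:H} and the resulting drift bound of order $\delta^2$ are what we add in order to handle edge noise. The coupling in section \ref{sec:nonlinear} and the passage to erasures in section \ref{sec:affine} come from \cite{MMP}.

In 3D, Lemma \ref{lem:toom} is a form of Toom's contour estimate \cite{Toom}, and its proof follows the argument of Berman and Simon \cite{BS} as simplified by G\'acs \cite{GacsToom}. The sector construction and the control of the boundary in Lemma \ref{lem:invasion} are the additional ingredients.

\section{Martingale Analysis of 2D Regular Grid with Nonlinear Processing Functions}
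\label{sec:nonlinear}

All our 2D bounds are uniform in the boundary functions. By convexity of TV distance, we may therefore take these functions to be deterministic. Throughout, we write:
\[
a = 1-\delta, \qquad b = \delta, \qquad \theta = a-b = a^2-b^2 = 1-2\delta .
\]

Eight of the $16$ functions $f$ are affine over $\mathbb{F}_2$. Each of the other eight has the form $\alpha(x)\wedge\beta(y)$ or $\neg(\alpha(x)\wedge\beta(y))$, where $\alpha,\beta \in \{\id,\neg\}$. Complementing all bits in the grid replaces $f(x,y)$ by $\neg f(\neg x,\neg y)$, replaces the boundary functions by other such functions, and preserves the TV distance. So, in this section we may assume that:
\[
f(x,y) = \alpha(x)\wedge\beta(y).
\]
For example, NAND becomes $\neg x \wedge \neg y$, and IMP becomes $\neg x \wedge y$. Let $p(x)=a$ if $\alpha(x)=1$ and $p(x)=b$ otherwise, and define $q$ from $\beta$ in the same way. An interior vertex whose parents hold $x$ and $y$ equals $1$ with probability $p(x)q(y)$.

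\subsection{Coupling and Fronts}

A BSC can be realized by copying its input with probability $\theta$, and otherwise \emph{refreshing}, i.e., outputting an independent uniform bit. Run the grids with $X_0=1$ and $X_0=0$ using the same refreshed edges and the same fresh bits. Let $\F_k$ be generated by this randomness on the edges up to level $k$. Once the grids agree on a whole level, they agree on all later levels.

A \emph{left front} at level $k$ is an $\F_k$-measurable integer $L_k$ such that the grids agree at $(k,j)$ for all $j<L_k$. We make no use of any agreement at or beyond $L_k$. Suppose that $L_k=L$ with $3 \leq L \leq k-1$, and let $x_i$ be the common bit at $(k,L-i)$ for $i=1,2,3$. Define:
\[
r = p(x_1), \qquad s = p(x_2)q(x_1), \qquad t = p(x_3)q(x_2).
\]
The grids agree at $(k+1,j)$ for all $j<L$. Given $\F_k$, their common bits $y_1$ at $(k+1,L-1)$ and $y_2$ at $(k+1,L-2)$ equal $1$ with probabilities $s$ and $t$, respectively.

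Now consider the interior vertices $A=(k+1,L)$ and $B=(k+1,L+1)$. Call an edge into one of them \emph{known} if it is refreshed or starts at $(k,L-1)$. A known edge delivers the same bit in both grids. We say that the vertex is \emph{resolved to $0$} if a known edge makes one of the two factors of $f$ equal to $0$. It is \emph{resolved to $1$} if both edges are known and make both factors equal to $1$. A resolved vertex has the indicated value in both grids. Given $\F_k$, the probabilities are:
\begin{equation}
\label{eq:AB}
\begin{array}{c|ccc}
 & \text{resolved to } 1 & \text{resolved to } 0 & \text{unresolved} \\ \hline
A & rb & 1-ra & r\theta \\
B & b^2 & 1-a^2 & \theta
\end{array}
\end{equation}
The bits $y_1,y_2$ and the outcomes at $A,B$ are conditionally independent, since they use disjoint edges.

We use two rules for moving the front. Under the \emph{short rule}, $L_{k+1}=L+1$ if $A$ is resolved, and $L_{k+1}=L$ otherwise. The \emph{long rule} is the same, except that $L_{k+1}=L+2$ if $A$ and $B$ are both resolved. Both rules produce a left front at level $k+1$. For a function $h:\{0,1\}^2\to\mathbb{R}$, the \emph{corrected front} is:
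\[
\tilde{L}_k = L_k + h(X_{k,L_k-2},X_{k,L_k-1}) = L_k + h(x_2,x_1).
\]

\subsection{Speed of a Front}

\begin{lemma}[Front Speed]
\label{lem:speed}
For each $(\alpha,\beta)$, one can choose one of the two rules and a function $h$ so that, whenever $3 \leq L_k \leq k-1$:
\[
\Delta \triangleq \E\big[\tilde{L}_{k+1}-\tilde{L}_k \,\big|\, \F_k\big] \geq \mu(\alpha,\beta),
\]
where:
\[
\mu(\id,\id)=\tfrac34, \quad \mu(\id,\neg)=1-2ab, \quad \mu(\neg,\id)=b+2ab, \quad \mu(\neg,\neg)=\tfrac12+b^2 .
\]
In particular, $\mu(\alpha,\beta)+\mu(\beta,\alpha) \geq 1+2\delta^2$ in every case.
\end{lemma}

\begin{proof}
The last assertion holds because the sums are $\frac32$, $1+b$, and $1+2b^2$, and $b<\frac12$.

In the first three cases below, we use the short rule and $h(x_2,x_1)=-gx_1$ for a constant $g\geq0$. By \eqref{eq:AB}, the bit just behind the new front is $1$ with probability $rb+r\theta s$. Hence:
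\begin{equation}
\label{eq:short}
\Delta = 1-r\theta+g\,(x_1-rb-r\theta s).
\end{equation}

\textbf{Case 1:} $(\alpha,\beta)=(\neg,\id)$. Take $g=0$. Then $\Delta \geq 1-a\theta=b+2ab$.

\textbf{Case 2:} $(\alpha,\beta)=(\id,\neg)$. Take $g=1$. If $x_1=0$, then $r=b$ and $s\leq a$, so $\Delta = 1-ab-b\theta s \geq 1-2ab$. If $x_1=1$, then $r=a$ and $s \leq b$, so $\Delta=2-a^2-a\theta s \geq 2-a^2-b \geq 1$.

\textbf{Case 3:} $(\alpha,\beta)=(\id,\id)$. Take $g=\theta/(2b)$. If $x_1=0$, then $r=b$ and $s\leq b$, so:
\[
\Delta = 1-b\theta-\tfrac{\theta}{2}(b+\theta s) \geq 1-2b\theta \geq \tfrac34 .
\]
If $x_1=1$, then $r=a$, and $\Delta \geq 1-a\theta+g(1-a^2) = 1-a\theta+\frac{\theta}{2}(1+a) \geq 1$.

\textbf{Case 4:} $(\alpha,\beta)=(\neg,\neg)$. Here $p=q$, with $p(0)=a$ and $p(1)=b$. Use the long rule and $h=H/2$, where:
\begin{equation}
\label{eq:H}
H(x_2,x_1) = x_1-x_2+(1+\kappa)x_1x_2, \qquad \kappa = 2ab .
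\end{equation}
Let $W$ be the conditional expectation, given $\F_k$, of $2(L_{k+1}-L_k)$ plus the value of $H$ on the two bits behind the new front. We must show that:
\begin{equation}
\label{eq:goal}
W-H(x_2,x_1) \geq 1+2b^2 .
\end{equation}

If $A$ is unresolved, the front stays in place and the two bits are $(y_2,y_1)$. The conditional mean is then $s-t+(1+\kappa)ts$. If $A$ is resolved to $z$, the front advances by $1+2b$ on average. The two bits are then $(y_1,z)$, $(z,1)$, or $(z,0)$, with probabilities $\theta$, $b^2$, and $1-a^2$. So, the conditional means for $z=1$ and $z=0$ are, respectively:
\begin{align*}
2+4b+\theta(1+\kappa s)+b^2(1+\kappa)-(1-a^2) &= 3+2b^2+\kappa(\theta s+b^2), \\
2+4b-\theta s+b^2 .
\end{align*}
Averaging with \eqref{eq:AB} gives $W=W_0+\kappa W_1$, where:
\begin{align*}
W_0 &= r\theta(s-t+ts)+rb(3+2b^2)+(1-ra)(2+4b+b^2-\theta s), \\
W_1 &= r\theta ts+rb(\theta s+b^2) \geq 0 .
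\end{align*}
The coefficient of $t$ in $W$ is $r\theta((1+\kappa)s-1)$. This is non-positive because $(1+\kappa)s \leq (1+2b)(1-b)^2 \leq 1$. It therefore suffices to treat the largest value $t=a\,q(x_2)$, and four possibilities remain. Substituting $a=1-b$ and $\theta=1-2b$, we get:
\[
\begin{array}{c|ccc|c|l}
(x_2,x_1) & r & s & t & H & W_0 \\ \hline
(1,0) & a & ab & ab & -1 & \text{at least } 3ab \\
(0,1) & b & ab & a^2 & 1 & 2+12b^2-16b^3+21b^4-9b^5+2b^6 \\
(1,1) & b & b^2 & ab & 1+2b-2b^2 & 2+2b+10b^3-3b^4-b^5+2b^6 \\
(0,0) & a & a^2 & a^2 & 0 & 1-2b+32b^2-44b^3+31b^4-13b^5+2b^6
\end{array}
\]
In the first row, we kept only part of the middle term of $W_0$, the other terms being non-negative. Since $0<b<\frac12$, the first three rows give, respectively:
\begin{align*}
W_0-H &\geq 1+3ab \geq 1+2b^2, \\
W_0-H &= 1+b^2(12-16b)+b^4(21-9b+2b^2) \geq 1+4b^2, \\
W_0-H &= 1+2b^2+b^3(10-3b-b^2+2b^3) \geq 1+2b^2 .
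\end{align*}
In the last row, $W_1=a^6+ab^3(1-a^2)\geq a^6$. Bernoulli's inequality gives $\kappa W_1 \geq 2b(1-b)^7 \geq 2b-14b^2$, and so:
\[
W-1-2b^2 \geq b^2\big(16-44b+31b^2-13b^3+2b^4\big).
\]
On $\big[0,\frac12\big]$, the quartic in parentheses has derivative at most $-44+31+1<0$, and its value at $\frac12$ is $\frac14$. Thus it is positive, and \eqref{eq:goal} holds in all four rows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2d} for Nonlinear Functions}

\begin{proof}
A \emph{right front} $R_k$ is defined by reflection, so the grids agree on the last $R_k$ vertices of level $k$. Reflection exchanges $\alpha$ and $\beta$. Hence, Lemma \ref{lem:speed} provides a corrected right front $\tilde{R}_k$ with drift at least $\mu(\beta,\alpha)$.

Let $\tau$ be the first level $k\geq5$ at which all ten edges into the first three and the last three vertices are refreshed. For integers $m\geq4$:
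\begin{equation}
\label{eq:tau}
\P(\tau>m) = \big(1-(2\delta)^{10}\big)^{m-4}.
\end{equation}
Start the fronts at $L_\tau=R_\tau=3$, and run them until the first level $\sigma\geq\tau$ with $L_\sigma+R_\sigma \geq \sigma+1$. The grids agree on all of level $\sigma$, so the TV distance at level $n$ is at most $\P(\sigma>n)$.

For $\tau\leq k<\sigma$, both fronts lie between $3$ and $k-3$, and Lemma \ref{lem:speed} applies to each. Put $\gamma=2\delta^2$ and $\Phi_k=k-\tilde{L}_k-\tilde{R}_k$. By linearity of expectation, $\E[\Phi_{k+1}-\Phi_k \,|\, \F_k]\leq-\gamma$ for these $k$; no independence between the fronts is needed. Consequently:
\[
M_m = \Phi_{\min\{\tau+m,\sigma\}}+\gamma\min\{m,\sigma-\tau\}
\]
is a supermartingale with respect to $(\F_{\tau+m})_{m\geq0}$. Its increments are bounded by a constant $D=D(\delta)$.

Let $K=K(\delta)$ bound the absolute values of both functions $h$. Then $\Phi_\tau\leq\tau+2K$, while $\Phi_n\geq-2K$ when $\tau\leq n<\sigma$. If $n\geq16K/\gamma$, $\tau\leq\gamma n/4$, and $\sigma>n$, it follows that:
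\[
M_{n-\tau}-M_0 \geq \gamma(n-\tau)-\tau-4K \geq \gamma n/4 .
\]
The Azuma--Hoeffding inequality, applied conditionally on $\F_\tau$, now gives:
\[
\P(\sigma>n) \leq \P(\tau>\gamma n/4)+\exp\!\left(-\frac{\gamma^2 n}{32D^2}\right)
\]
for all $n\geq16K/\gamma$. Together with \eqref{eq:tau}, this proves the theorem for nonlinear $f$.
\end{proof}

\section{Coding Theoretic Analysis of 2D Regular Grid with Affine Processing Functions}
\label{sec:affine}

It remains to treat the eight affine functions. Six of them depend on at most one input. For these, each vertex at level $n$ depends on the source along at most one path, and the coupled grids agree at the vertex if that path contains a refreshed edge. The TV distance is therefore at most $(n+1)\theta^n$. We now prove \eqref{eq:xor} for XOR and XNOR by counting the parity checks that could reveal the source.

\begin{proof}[Proof of Theorem \ref{thm:2d} for XOR and XNOR]
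All arithmetic on bits is in $\mathbb{F}_2$. Realize the flip $Z_e$ of an edge $e$ as a uniform bit if $e$ is refreshed, which has probability $2\delta$, and as $0$ otherwise. For a non-source vertex $w$, let $\chi(w)=0$ if $w$ is a boundary vertex with a constant function, and $\chi(w)=1$ otherwise. Up to an additive constant, $X_w$ is $\chi(w)$ times the sum of the bits received by $w$.

Fix $n\geq1$. For $\lambda=(\lambda_0,\dots,\lambda_n)\in\mathbb{F}_2^{n+1}$, define $u_\lambda$ on levels $n,n-1,\dots,0$ by:
\begin{equation}
\label{eq:dual}
u_\lambda(n,j)=\lambda_j, \qquad u_\lambda(v)=\sum_{w \text{ child of } v}\chi(w)u_\lambda(w).
\end{equation}
Writing $w_e$ for the head of $e$, substitution level by level yields:
\[
\langle\lambda,X_n\rangle = \text{constant}+u_\lambda(0,0)X_0+\sum_e \chi(w_e)u_\lambda(w_e)Z_e ,
\]
where the sum is over the edges up to level $n$. Say that $\lambda$ \emph{survives} if $u_\lambda(0,0)=1$ and $\chi(w_e)u_\lambda(w_e)=0$ for every refreshed edge $e$. Given the set of refreshed edges, the law of $\langle\lambda,X_n\rangle$ does not depend on $X_0$ unless $\lambda$ survives. These laws determine the law of $X_n$ by Fourier inversion. Hence:
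\begin{equation}
\label{eq:survive}
\TV{n} \leq \P(\text{some } \lambda \text{ survives}).
\end{equation}

We reveal the refreshed edges in two rounds. First, mark an interior vertex $(m,j)$ if its edge from $(m-1,j-1)$ is refreshed. Call $\lambda$ a \emph{candidate} if $u_\lambda$ vanishes at all marked vertices. Every surviving $\lambda$ is a candidate. For $1\leq j\leq n-1$, let column $j$ consist of the $n-j$ interior vertices $(m,j)$ with $j<m\leq n$. Children of interior vertices are interior, so \eqref{eq:dual} shows that, on column $j$, $u_\lambda$ equals $\lambda_j$ plus a function of $\lambda_{j+1},\dots,\lambda_{n-1}$. If the column contains a mark, these later coordinates therefore determine $\lambda_j$ for a candidate. There are thus at most $4\cdot2^{N}$ candidates, where $N$ is the number of columns without marks, and:
\[
\E\big[2^N\big] = \prod_{i=1}^{n-1}(1+\theta^i) \leq e^{1/(2\delta)} .
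\]

Each non-source vertex has exactly one incoming edge that is not yet revealed. If $u_\lambda(0,0)=1$, then \eqref{eq:dual} produces, at each of the levels $1,\dots,n$, a vertex $w$ with $\chi(w)u_\lambda(w)=1$. For $\lambda$ to survive, none of the $n$ remaining edges into these vertices can be refreshed. So, given the marks, each candidate survives with probability at most $\theta^n$. A union bound in \eqref{eq:survive} proves \eqref{eq:xor}, and completes the proof of Theorem \ref{thm:2d}.
\end{proof}

\section{Contour Analysis of 3D Regular Grid with Majority Processing Functions}
\label{sec:3d}

We now prove Theorem \ref{thm:3d}. Call a vertex \emph{faulty} if at least one of its incoming BSCs flips. Vertices are faulty independently, each with probability at most $3\delta$. For a finite set $T\subset\Z^3$, let $\varphi(T)$ be the number of faulty vertices in $T$. We call $T$ \emph{connected} if it is connected in the graph on $\Z^3$ whose edges join points differing by $\pm e_i$ or by $e_i-e_j$ with $i\neq j$. This graph has degree $12$.

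To treat all vertices alike, we regard $v-e_1$, $v-e_2$, and $v-e_3$ as the parents of every $v\in\N^3\setminus\{\0\}$. Parents outside $\N^3$ are \emph{virtual}, and $\partial$ denotes the set of all virtual points. Their levels $|x|=x_1+x_2+x_3$ are non-negative, and they are never faulty. For $S\subseteq\partial$, define $Z(S)$ by induction on the level: it consists of $S$ and of all $v\in\N^3\setminus\{\0\}$ that are faulty or have at least two parents in $Z(S)$. The set $Z(S)$ increases with $S$, and we write $Z_0=Z(\emptyset)$.

\subsection{Clusters and Contour Estimates}

Fix $S$ and the set of faulty vertices. Join each non-faulty vertex of $Z(S)\cap\N^3$ to all its parents in $Z(S)$. A \emph{$k$-cluster} is a component of this graph restricted to levels at most $k$. It is \emph{free} if it contains no point of $S$. By induction on the level, every vertex of a free cluster belongs to $Z_0$.

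A faulty or virtual point at level $k$ forms a $k$-cluster by itself. Let $C$ be any other $k$-cluster that meets level $k$. Removing its level-$k$ vertices leaves a disjoint union of $(k-1)$-clusters, which we call its \emph{subclusters}. A \emph{fork} is a pair of distinct points of $C$ that are parents of a common level-$k$ vertex of $C$. Two subclusters are \emph{adjacent} if some fork has an endpoint in each. Since $C$ is a component, this adjacency graph is connected.

For three points $p^1,p^2,p^3$ at level $k$, called \emph{poles}, define:
\[
\spn(p) = p^1_1+p^2_2+p^3_3-k .
\]
The first lemma is the classical contour estimate \cite{Toom,BS,GacsToom}. We include a proof because we need it with prescribed poles inside a given cluster.

\begin{lemma}[Free Clusters]
\label{lem:toom}
Let $C$ be a free $k$-cluster, and let $p^1,p^2,p^3\in C$ be at level $k$. There is a connected set $T\subseteq C$ containing these poles such that:
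\begin{equation}
\label{eq:toom}
|T| \leq 4\varphi(T)-3-3\spn(p).
\end{equation}
Consequently, any two level-$k$ points of $C$ lie in a connected set $T\subseteq C$ with $|T|\leq4\varphi(T)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The statement is vacuous for $k=0$. If $C$ is a single faulty vertex, then the span is $0$ and $T=C$ works. Otherwise, each pole $p^s$ is non-faulty and has at least two parents in $C$. Choose one of the form $q^s=p^s-e_j$ with $j\neq s$. Then $\spn(q)=\spn(p)+1$.

In the adjacency graph of subclusters, take a minimal subtree whose nodes $C_1,\dots,C_m$ together contain $q^1,q^2,q^3$. Choose a fork for each of its $m-1$ edges. We give each $C_i$ three poles. Its $s$th pole is $q^s$ if $q^s\in C_i$. Otherwise, it is the endpoint in $C_i$ of the first fork on the tree path from $C_i$ to $q^s$.

For each $s$, every chosen fork $\{x,y\}$ supplies exactly one $s$th pole $z^s\in\{x,y\}$. Since $x$ and $y$ are distinct parents of one level-$k$ vertex:
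\[
z^1_1+z^2_2+z^3_3-(k-1) \geq \sum_{s=1}^3\min\{x_s,y_s\}-(k-1) = -1 .
\]
Let $\sigma_i$ be the span of the poles of $C_i$. Summing over all poles gives:
\[
\sum_{i=1}^m\sigma_i \geq \spn(q)-(m-1) = \spn(p)+2-m .
\]

By minimality of the subtree, each side of every chosen fork contains some $q^s$. So, both endpoints of every chosen fork are poles. Apply the induction hypothesis in each $C_i$ to get $T_i\subseteq C_i$. Then $T=\{p^1,p^2,p^3\}\cup T_1\cup\dots\cup T_m$ is connected. The $T_i$ are disjoint, so:
\[
|T| \leq 3+\sum_{i=1}^m\big(4\varphi(T_i)-3-3\sigma_i\big) \leq 4\varphi(T)-3-3\spn(p),
\]
which is \eqref{eq:toom}.

For the last assertion, let $x,y\in C$ be at level $k$. Choose $s$ with $x_s\geq y_s$, and take $x$ as the $s$th pole and $y$ as the other two. The span is then $x_s-y_s\geq0$.
\end{proof}

The next lemma says that $Z(S)$ can spread beyond certain half-spaces only by using many faults.

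\begin{lemma}[Invasion from the Boundary]
\label{lem:invasion}
Let $\ell(x)=\lambda_1x_1+\lambda_2x_2+\lambda_3x_3$, where all $|\lambda_j|\leq1$ and at most one $\lambda_j$ is positive. Suppose that $\ell\leq0$ on $S$. If $v$ is a level-$k$ point of a $k$-cluster $C$ that is not free, then there is a connected set $T\subseteq C$ containing $v$ such that:
\[
\ell(v)\leq8\varphi(T) \qquad\text{and}\qquad |T|\leq k+1+4\varphi(T).
\]
\end{lemma}

\begin{proof}
We again use induction on $k$. If $v\in S$, take $T=\{v\}$; this covers $k=0$. Otherwise, $v$ is non-faulty and has at least two parents in $C$. One of them is $x^1=v-e_j$ with $\lambda_j\leq0$, so that $\ell(x^1)\geq\ell(v)$.

Some subcluster of $C$ is not free. Take a shortest path $C_1,\dots,C_{m+1}$ in the adjacency graph from the subcluster containing $x^1$ to a subcluster that is not free. Here $m\geq0$, and $C_1,\dots,C_m$ are free. For $1\leq i\leq m$, choose a fork with endpoints $y^i\in C_i$ and $x^{i+1}\in C_{i+1}$. Lemma \ref{lem:toom} gives connected sets $T_i\subseteq C_i$ containing $x^i$ and $y^i$, with $|T_i|\leq4\varphi(T_i)$. The induction hypothesis for $x^{m+1}$ gives a set $T_{m+1}\subseteq C_{m+1}$.

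These sets are disjoint, and $T=\{v\}\cup T_1\cup\dots\cup T_{m+1}$ is connected. Moreover:
\[
|T| \leq 1+4\sum_{i=1}^m\varphi(T_i)+k+4\varphi(T_{m+1}) = k+1+4\varphi(T).
\]
We can walk from $x^i$ to $x^{i+1}$ in at most $|T_i|$ steps, and each step changes $\ell$ by at most $2$. Therefore:
\[
\ell(v) \leq \ell(x^1) \leq \ell(x^{m+1})+2\sum_{i=1}^m|T_i| \leq 8\varphi(T). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:3d}}

\begin{proof}
Complementing all bits and exchanging the first two coordinates maps $\eta$-sector rules to $\eta$-sector rules and fixes $(n,n,n)$. So, we may condition on $X_0=1$. We may also assume that $n\geq1$. Set:
\[
\epsilon=\eta/20, \qquad M=\lceil500/\eta\rceil, \qquad C_\eta=12\cdot288^M .
\]
If $3\cdot288^M\delta>\frac12$, then $C_\eta\delta>1$ and there is nothing to prove. Assume otherwise.

\textbf{Step 1: Faults are sparse.} For $v\in\N^3$, let $E(v)$ be the event that some finite connected set $T\ni v$ has $|T|\leq M\varphi(T)$. A connected set of size $j$ containing $v$ is the range of a walk of length $2(j-1)$ from $v$. Hence, at most $144^{Mm}$ such sets have size at most $Mm$, and each has at most $2^{Mm}$ subsets. Summing over the number $m$ of faults gives:
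\begin{equation}
\label{eq:peierls}
\P(E(v)) \leq \sum_{m\geq1}288^{Mm}(3\delta)^m \leq 6\cdot288^M\delta .
\end{equation}
For the rest of the proof, assume that $E(\0)$ does not occur. Then no vertex of level less than $M$ is faulty, since such a vertex is joined to $\0$ by a path with at most $M$ vertices. In particular, all bits at levels less than $M$ equal $1$.

\textbf{Step 2: Three pieces of the boundary.} For $i=1,2,3$, define:
\begin{gather*}
\ell_i(x)=x_{i+1}-(1-\eta)x_i, \qquad \ell_i'(x)=x_{i+2}-x_i, \\
S_i=\{x\in\partial:\ \ell_i(x)\leq0,\ \ell_i'(x)\leq0\}, \qquad Z_i=Z(S_i).
\end{gather*}
We claim that:
\begin{equation}
\label{eq:two}
\parbox{0.8\linewidth}{every non-faulty $v$ with $X_v=0$ has two parents, each of which either holds the bit $0$ or lies in $S_1\cup S_2\cup S_3$.}
\end{equation}
This is clear for interior vertices. For a vertex on the $i$th axis, both virtual parents lie in $S_i$. Finally, let $v_i,v_{i+1}>0$ and $v_{i+2}=0$. If its two parents in $\N^3$ hold $0$, we are done. Otherwise, exactly one of them holds $0$, and the tie was broken in favor of $0$. By Definition \ref{def:sector}, either $v_{i+1}\leq(1-\eta)v_i$ or $v_i\leq v_{i+1}$. The virtual parent $v-e_{i+2}$ lies in $S_i$ in the first case and in $S_{i+1}$ in the second. This proves \eqref{eq:two}.

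\textbf{Step 3: Each piece stays near a cone.} We claim that:
\begin{equation}
\label{eq:cone}
\forall v\in Z_i\setminus Z_0, \quad \max\{\ell_i(v),\ell_i'(v)\}\leq\epsilon|v| .
\end{equation}
This holds for $v\in S_i$ by definition. Otherwise, $v\in\N^3$ has level $k\geq1$, and its $k$-cluster in $Z_i$ is not free. Both $\ell_i$ and $\ell_i'$ satisfy the hypotheses of Lemma \ref{lem:invasion} with $S=S_i$. If either exceeded $\epsilon k$ at $v$, we would get a connected set $T\ni v$ with $k<8\varphi(T)/\epsilon$ and $|T|\leq k+1+4\varphi(T)$. Adding a shortest path from $v$ to $\0$ gives a connected set containing $T$ and $\0$ whose size is at most:
\[
3k+4\varphi(T) \leq (24/\epsilon+4)\varphi(T) \leq M\varphi(T).
\]
Then $E(\0)$ would occur. So, \eqref{eq:cone} holds.

\textbf{Step 4: The pieces do not interact.} We show by induction on $k=|v|$ that:
\begin{equation}
\label{eq:cover}
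X_v=0 \quad\Longrightarrow\quad v\in Z_1\cup Z_2\cup Z_3 .
\end{equation}
This is vacuous for $k<M$. Let $k\geq M$ and $X_v=0$. If $v$ is faulty, then it lies in every $Z_i$. If not, \eqref{eq:two} and the induction hypothesis give two parents $w,w'$ in $Z_1\cup Z_2\cup Z_3$. If they lie in a common $Z_i$, then $v\in Z_i$ as required.

Suppose that they do not. As $Z_0$ is contained in every $Z_i$, neither lies in $Z_0$. After a cyclic relabeling of the coordinates and a possible exchange of $w$ and $w'$, we have $w\in Z_1\setminus Z_0$ and $w'\in Z_2\setminus Z_0$. Passing from a parent to $v$ changes each of our linear functions by at most $1$, and $1\leq\epsilon k$. Thus, \eqref{eq:cone} applied to $\ell_1$, $\ell_1'$, and $\ell_2'$ yields:
\[
v_2-(1-\eta)v_1\leq2\epsilon k, \qquad v_3-v_1\leq2\epsilon k, \qquad v_1-v_2\leq2\epsilon k .
\]
Adding the first and third inequalities gives $v_1\leq4\epsilon k/\eta=k/5$. The first two inequalities then give:
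\[
k=v_1+v_2+v_3 \leq 3v_1+4\epsilon k \leq \frac{3+\eta}{5}\,k<k,
\]
a contradiction. This proves \eqref{eq:cover}.

\textbf{Step 5: The diagonal.} Let $v=(n,n,n)$ and suppose that $X_v=0$. By \eqref{eq:cover}, $v\in Z_i$ for some $i$. Since $\ell_i(v)=\eta n>\epsilon|v|$, \eqref{eq:cone} forces $v\in Z_0$. All clusters of $Z_0$ are free, so Lemma \ref{lem:toom} shows that $E(v)$ occurs. Using \eqref{eq:peierls}, we conclude that:
\[
\P(X_v=0 \mid X_0=1) \leq \P(E(\0))+\P(E(v)) \leq C_\eta\delta .
\]
In particular, the TV distance is at least $1-2C_\eta\delta$ at every level divisible by $3$, and hence at every level by monotonicity.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We proved that every 2D regular grid with a common interior processing function loses its source bit exponentially fast at every noise level. We also proved that the majority 3D regular grid retains the bit at low noise when ties are prescribed in six thin sectors. The following questions remain open:
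\begin{enumerate}
\item Is broadcasting possible on the majority 3D regular grid when every tie is broken by a fair coin? Our proof relies on the sectors to keep the three pieces of the boundary apart, and it gives no information without them.
\item Is there a dimension in which broadcasting is possible when the processing function of a vertex depends only on its indegree?
\item Does Theorem \ref{thm:2d} extend to all asymmetric binary channels with positive transition probabilities? The estimate in Case 4 of Lemma \ref{lem:speed} has a margin of only order $\delta^2$, and it uses the symmetry of the channel.
\end{enumerate}

\end{document}
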